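# The Approximation Thresholds of Multi-stage and Multi-customer Assortment Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of Fata, Ma, and Simchi-Levi (2019), in which a seller with limited inventory shows each of many arriving customers a sequence of assortments. For general substitutable choice models, we determine in three settings exactly how well the optimal policy can be approximated in polynomial time. When no item may be shown twice to a customer, we give a deterministic $1/2$-approximation for arbitrary arrival probabilities and patience distributions. The earlier guarantees were 0.09 and 0.15, each under further assumptions. When arrivals are stationary and repeated offerings are allowed, or there is only one stage, we pass the ratio $1-1/e$. The threshold is then a constant $\Gamma\in[0.700,0.701]$, and it rises to $1-e^{1-e}\approx0.821$ if an item's revenue does not depend on its buyer. Each of the three ratios is NP-hard to beat, even with one stage and assortments of bounded size.

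## 1. Introduction

An online store shows its products one page at a time. A visitor buys from the current page, asks for the next one, or leaves. The store must decide how to divide its products among the pages, and which products to save for later visitors.

Fata, Ma, and Simchi-Levi (2019), henceforth FMS, modeled both decisions together. The optimal policy solves an exponentially large dynamic program, so they asked how much of its revenue an efficient policy can secure. Their answers come from rounding linear programs. Some are tight relative to those programs, but an integrality gap does not limit other algorithms. We answer the question with matching algorithms and hardness results.

### 1.1. Contributions

**Table 1.** Polynomial-time guarantees relative to the optimal policy. The last column is optimal in every row. The stationary results lose an arbitrarily small $\varepsilon$.

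| Problem | Arrivals | Earlier guarantee | This paper |
|---|---|---|---|
| No repeated offerings | Arbitrary | 0.09 if stationary and integral; 0.15 if revenues are homogeneous | $1/2$ |
| Repeated offerings, or one stage | Stationary | $1-1/e$ | $\Gamma\approx0.700$ |
| The same, with homogeneous revenues | Stationary | $1-1/e$ | $1-e^{1-e}$ |

The first row shows that multiple stages cost nothing in the worst case, since $1/2$ is already the threshold with one stage. This is unexpected, because serving even one customer without repetition is hard to approximate (Remark 1). Our analysis charges an item once for both ways of losing it: showing it on an earlier page, and selling it to an earlier customer.

For the other rows, we control the rate at which every item leaves the inventory, so that the items evolve independently. The resulting guarantee is the value of a control problem for one item. We then reduce from Label Cover to instances in which a hidden structure lets the optimal policy serve almost all demand. When the structure is absent, every policy is confined to that same control problem.

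### 1.2. Comparison to Related Literature

The ratio $1-1/e$ for one stage and stationary arrivals is due to Ma, Simchi-Levi, and Zhao (2021). Brubach et al. (2025) turn a $\kappa$-approximation for one customer into ratios of $\kappa/2$ for general arrivals and $(1-1/e)\kappa$ for stationary arrivals or homogeneous revenues; see also Borodin and MacRury (2025). For assortments of size one and arbitrary patience distributions, this gives $1/4$ under general arrivals, which Theorem 1 raises to $1/2$. These works, like FMS, compare with upper bounds on the optimal policy, whereas we compare with the policy itself. Our recursion across customers follows the linear value approximations of Rusmevichientong, Sumida, and Topaloglu (2020).

The closest work on stationary arrivals is by Dütting, Feldman, and Molina (2026). They represent Poisson matching as scheduling with exponential job sizes and obtain the optimal competitive ratio $1-e^{1-e}$ for unweighted matching. Their policy is not polynomial-time, and they leave the ratio for edge weights open. We use the same representation, and the curve $e^t-1$ in Section 4.3 is theirs. Their scheduling theorem covers all downward-closed convex regions, so in our third row the new parts are the efficient policy and the hardness. Hidden exponential thresholds go back to Mehta and Panigrahi (2012). Discarding items to equalize their availability is a form of the attenuation used by FMS.

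Papadimitriou et al. (2021) ruled out an approximation scheme for the optimal online matching policy under non-stationary arrivals, and Teng and Yang (2026) did so under stationary arrivals. Neither result identifies a threshold. Our $1/2$ hardness is a computational counterpart of the integrality gap of Sun, Tang, and Wang (2025) for XOS buyers. Our set system adapts the partition systems of Feige (1998).

## 2. Problem Description

There are $n$ items with one unit each; as in FMS, further units count as separate items. In period $t\in[T]$, a customer of type $j$ arrives with probability $q_{tj}$, independently of other periods, and her type is revealed. Arrivals are *stationary* if $q_{tj}=q_j$. Selling item $i$ to type $j$ earns $r_{ij}\ge0$, and revenues are *homogeneous* if $r_{ij}=r_i$.

Type $j$ can be shown assortments of unsold items from a downward-closed family $\mathcal S_j$. When shown $S$, she buys $i\in S$ and leaves with probability $p_j(i,S)$. We assume *substitutability*: $p_j(i,S')\ge p_j(i,S)$ whenever $i\in S'\subseteq S$. If she buys nothing at stage $k\le\ell_j$, she continues with probability $c_{jk}$, where $c_{j\ell_j}=0$. This captures any patience distribution on $[\ell_j]$. All choices are independent, and $T$ and $\ell_j$ are given in unary. We write $\mathsf{OPT}$ for the expected revenue of the best online policy.

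A *plan* for type $j$ is a sequence $\sigma=(S_1,\dots,S_{\ell_j})$ of assortments, which must be disjoint if repeated offerings are forbidden. Let $p_j(i,\sigma)$ be the probability that it sells $i$. Its *value* under weights $w\in\mathbb R^n$ is $\sum_iw_ip_j(i,\sigma)$. Dropping the index $j$, the value equals $v_1$, where $v_{\ell+1}=0$ and
$$v_k=c_kv_{k+1}+\sum_{i\in S_k}p(i,S_k)\,(w_i-c_kv_{k+1}).\tag{1}$$
The right side is nondecreasing in $v_{k+1}$.

We access the choice models through one of two oracles.

- **Oracle A** maximizes $\sum_{i\in S}(w_ip_j(i,S)-f_i)$ over $S\in\mathcal S_j$, given $w$ and $f\ge0$. This is the column generation subproblem that FMS need for their linear program. It is polynomial-time when assortments have bounded size.
- **Oracle B** finds a plan of maximum value. With one stage or repeated offerings, it follows from Oracle A with $f=0$ by backward induction in (1). It is also available for online stochastic matching with timeouts (Purohit, Gollapudi, and Raghavan 2019).

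A ratio $\rho$ is *NP-hard to beat* if, for every $\varepsilon>0$, it is NP-hard to distinguish $\mathsf{OPT}\ge v$ from $\mathsf{OPT}\le(\rho+\varepsilon)v$. Our hard instances have one stage and assortments of size bounded in terms of $\varepsilon$, so both oracles are trivial. A policy's revenue on them can be estimated by simulation. Hence no polynomial-time policy has a better ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The hardness also holds when all types share one family, as in FMS, because setting $p_j(\cdot,S)=0$ for $S\notin\mathcal S_j$ preserves substitutability.

For a vector $\mu\ge0$, write $\mu(A)=\sum_{i\in A}\mu_i$ and $\|\mu\|=\mu([n])$.

## 3. Tight Result without Repeated Offerings

**Theorem 1.** *Suppose repeated offerings are forbidden and the arrival probabilities are arbitrary.*

*(a) Given Oracle A, a deterministic polynomial-time policy earns at least $\mathsf{OPT}/2$.*

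*(b) The ratio $1/2$ is NP-hard to beat.*

We first treat one customer. The algorithm builds her pages from last to first, and records in $\mu_i$ the value secured by leaving item $i$ for the later pages.

**Algorithm 1** (one customer, weights $w$).

1. Set $\mu^{\ell+1}=0$.
2. For $k=\ell,\dots,1$, let $\bar\mu=c_k\mu^{k+1}$ and
$$\Delta_i(S)=p(i,S)(w_i-\|\bar\mu\|)-\bar\mu_i.$$
Find $\hat S_k$ maximizing $\sum_{i\in S}\Delta_i(S)$, with every term positive. Set $\mu^k_i=\bar\mu_i+\Delta_i(\hat S_k)$ for $i\in\hat S_k$, and $\mu_i^k=\bar\mu_i$ otherwise.
3. Output $\mu=\mu^1$. When the unsold set is $A$, stage $k$ shows the items of $\hat S_k\cap A$ that have not been shown before.

To make every term positive, delete the items with nonpositive terms from the answer of Oracle A. Each remaining item has $w_i>\|\bar\mu\|$, so by substitutability its term does not fall.

**Lemma 1.** *For every unsold set $A$:*

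*(i) the plan of Algorithm 1 has value at least $\mu(A)$;*

*(ii) every plan of disjoint subsets of $A$ has value at most $\|\mu\|+\mu(A)$.*

*Proof.* (i) We show by backward induction that $v_k\ge\mu^k(B)$ when $B$ is the set of unsold, unseen items at stage $k$. Let $S=\hat S_k\cap B$. By induction $c_kv_{k+1}\ge\bar\mu(B\setminus S)$, so (1) gives
$$
\begin{aligned}
v_k&\ge\bar\mu(B\setminus S)+\sum_{i\in S}p(i,S)\big(w_i-\bar\mu(B\setminus S)\big)\\
&\ge\bar\mu(B\setminus S)+\sum_{i\in S}p(i,\hat S_k)(w_i-\|\bar\mu\|)=\mu^k(B).
\end{aligned}
$$
The second inequality uses substitutability and $w_i>\|\bar\mu\|$.

(ii) Let $U_k=S_k\cup\dots\cup S_\ell$. We show that $v_k\le\|\mu^k\|+\mu^k(U_k)$. By induction $c_kv_{k+1}\le\|\bar\mu\|+\bar\mu(U_{k+1})$, so
$$
\begin{aligned}
v_k&\le\|\bar\mu\|+\bar\mu(U_{k+1})+\sum_{i\in S_k}p(i,S_k)(w_i-\|\bar\mu\|)\\
&=\|\bar\mu\|+\sum_{i\in S_k}\Delta_i(S_k)+\bar\mu(U_k).
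\end{aligned}
$$
The equality uses that $S_k$ and $U_{k+1}$ are disjoint. By the choice of $\hat S_k$, the first two terms total at most $\|\mu^k\|$. The last is at most $\mu^k(U_k)$. ∎

**Algorithm 2** (all customers).

1. Set $\beta^{T+1}=0$.
2. For $t=T,\dots,1$, run Algorithm 1 for each type $j$ with weights $w_i=r_{ij}-\beta^{t+1}_i$, obtaining $\mu^{tj}$. Set $\beta^t=\beta^{t+1}+\sum_jq_{tj}\mu^{tj}$.
3. Serve a type-$j$ customer in period $t$ with the plan computed for $(t,j)$.

*Proof of Theorem 1(a).* Let $\mathsf{ALG}_t(A)$ and $\mathsf{OPT}_t(A)$ be the revenues from period $t$ onward with unsold set $A$. We claim that
$$\mathsf{ALG}_t(A)\ge\beta^t(A)\qquad\text{and}\qquad\mathsf{OPT}_t(A)\le\|\beta^t\|+\beta^t(A).$$
Both hold for $t=T+1$. Suppose they hold for $t+1$. A sale of $i$ in period $t$ earns $r_{ij}$ and lowers either bound on the continuation by $\beta_i^{t+1}$. Its net effect is therefore the weight $w_i$ used in Algorithm 2, and Lemma 1 gives
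$$
\begin{aligned}
\mathsf{ALG}_t(A)&\ge\beta^{t+1}(A)+\sum_jq_{tj}\,\mu^{tj}(A),\\
\mathsf{OPT}_t(A)&\le\|\beta^{t+1}\|+\beta^{t+1}(A)+\sum_jq_{tj}\big(\|\mu^{tj}\|+\mu^{tj}(A)\big).
\end{aligned}
$$
These are the claimed bounds. Taking $t=1$ and $A=[n]$ gives $\mathsf{ALG}\ge\|\beta^1\|\ge\mathsf{OPT}/2$. ∎

**Remark 1.** Consider one customer with patience $\ell$, unit revenues, and the same tiny purchase probability for every item shown. Let the assortments be the subsets of some listed sets. Up to vanishing error, this is maximum $\ell$-coverage, for which $1-1/e$ is NP-hard to beat (Feige 1998). A black-box guarantee of $\kappa/2$ therefore cannot exceed $0.317$. Theorem 1 avoids this loss because the bound in Lemma 1(ii) shrinks with $A$.

### 3.1. Tightness of Approximation Ratio

All our hardness results use the following lemma, proved in Appendix A.

**Lemma 2.** *For all integers $K\ge2$ and $B\ge1$ and every $\delta>0$, there is a multiple $d$ of $B$ for which the following problem is NP-hard. The input is a multiple $n$ of $K$, a set $U$, and for each $u\in U$ a list $\mathcal W_u$ of $d$-element subsets of $[n]$, called windows. With $u$ uniform in $U$, distinguish two cases.*

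- ***Yes.*** *There are a partition of $[n]$ into equal groups $\Omega_1,\dots,\Omega_K$ and windows $W_{uk}\in\mathcal W_u$ with $W_{uk}\subseteq\Omega_k$, such that a uniform element of $W_{uk}$ is uniform in $\Omega_k$.*
- ***No.*** *Every $A\subseteq[n]$ satisfies $\mathbb E_u\max_{W\in\mathcal W_u}|W\cap A|/d\le|A|/n+\delta$.*

*Proof of Theorem 1(b).* For $i\le n$, customer $i$ wants only item $i$, buys it surely if offered, and pays $1/n$. A final customer has a uniform type $u$ and may be shown any subset of a window in $\mathcal W_u$. She buys each item shown with probability $1/d$ and pays 1.

In the Yes case, saving $\Omega_1$ for her earns $2-1/K$. In the No case, saving any set $A$ earns at most $(1-|A|/n)+(|A|/n+\delta)=1+\delta$. Take $K$ large and $\delta$ small. ∎

## 4. Tight Results for Stationary Arrivals

**Definition 1.** A *schedule* is a measurable function $g:[0,1]\times(0,1]\to[0,1]$ such that
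$$x\,g(t,x)\le a(t):=1-\int_0^t\!\!\int_0^1g(s,x')\,dx'\,ds\qquad\text{for all }t,x.\tag{2}$$
Its *value* is $\inf_x\int_0^1g(t,x)\,dt$. The constant $\Gamma$ is the supremum of these values.

Think of $x$ as indexing a sale that the optimal policy makes from a pool of items of which a fraction $x$ is unsold. A policy whose own stock has density $a(t)$ can imitate that sale at rate $\min\{1,a(t)/x\}$. The function $g$ says when each kind of sale is imitated.

**Theorem 2.** *Suppose arrivals are stationary and Oracle B is available. Fix $\varepsilon>0$.*

*(a) A randomized polynomial-time policy earns at least $(\Gamma-\varepsilon)\mathsf{OPT}$.*

*(b) With homogeneous revenues, a randomized polynomial-time policy earns at least $(1-e^{1-e}-\varepsilon)\mathsf{OPT}$.*

*(c) Both $\Gamma$ and $1-e^{1-e}$ are NP-hard to beat in their settings, the latter even when all revenues are equal.*

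**Lemma 3.** $0.700\le\Gamma\le0.701$.

Lemmas 3–5 are proved in Appendix B. We use three elementary facts about schedules.

- **(S1)** Schedules form a convex set, and lowering $g$ preserves (2).
- **(S2)** If $g$ takes values in $[0,1]$ and $xg\le a+\xi$, then $g/(1+\xi)$ is a schedule. Indeed, its curve is $(a+\xi)/(1+\xi)$.
- **(S3)** We have $-a'\le\int_0^1\min\{1,a/x\}\,dx=a(1-\ln a)$. Thus $\psi=1-\ln a$ satisfies $\psi'\le\psi$, and $a(1)\ge e^{1-e}$.

### 4.1. Bounding the Optimal Policy

Let $P_j$ be the convex hull of the vectors $p_j(\cdot,\sigma)$ over all plans $\sigma$.

**Lemma 4.** *The polytope $P_j$ is downward closed in $\mathbb R^n_+$. Every $y\in P_j$ supported on a set $A$ is the vector of sale probabilities of a random plan that shows only items of $A$. Given Oracle B, we can find this plan, and separate over $P_j$, in polynomial time.*

**Lemma 5.** *It suffices to prove Theorem 2(a,b) in the Poisson model, where type $j$ arrives at a constant rate $\lambda_j$ during $[0,1]$.*

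Until Section 4.4, $\mathsf{OPT}$ refers to the Poisson model. For capacities $b\in\mathbb R^n_+$, define
$$\Phi(b)=\max\Big\{\sum_{i,j}\lambda_jr_{ij}y_{ij}\ :\ y_{\cdot j}\in P_j\ \ \forall j,\quad\sum_j\lambda_jy_{ij}\le b_i\ \ \forall i\Big\}.$$
By Lemma 4, this program is solvable in polynomial time. The function $\Phi$ is concave and $\Phi(0)=0$, so rounding $b$ down to rationals within a factor $1-\varepsilon$ loses at most that factor. Event times can be sampled with exponentially small error. We ignore these numerical issues below.

The Poisson model is a finite continuous-time Markov decision process. It has an optimal policy that is deterministic, depends only on the time and the unsold set, and is piecewise constant in time (Miller 1968). Let $p_{ij}(\tau)$ be the probability that its plan for type $j$ at time $\tau$ sells $i$. Define the *revenue rate* and the *age* of item $i$ by
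$$\rho_i(\tau)=\sum_j\lambda_jr_{ij}p_{ij}(\tau),\qquad Z_i(\tau)=\int_0^\tau\sum_j\lambda_jp_{ij}(s)\,ds.$$

We generate the unsold set by the standard time change. Draw independent $X_i\sim\mathrm{Exp}(1)$, and remove item $i$ when its age reaches $X_i$. By memorylessness, this process has the correct law. The run is now a function of $X$, and
$$Z_i(1)\le X_i,\qquad\mathsf{OPT}=\mathbb E\sum_i\int_0^1\rho_i(\tau)\,d\tau.$$
The averages $\int_0^1p_{ij}(\tau)\,d\tau$ are feasible for $\Phi(X)$, so
$$\mathsf{OPT}\le\mathbb E\,\Phi(X).\tag{3}$$

For heterogeneous revenues we also need to know at which ages revenue is earned. Define a measure $\nu$ on $(0,1]$, of total mass $\mathsf{OPT}$, by
$$\int h\,d\nu=\mathbb E\sum_i\int_0^1\rho_i(\tau)\,h\big(e^{-Z_i(\tau)}\big)\,d\tau.$$

**Lemma 6.** *Let $A$ contain each item independently with probability $a>0$. Let $h:(0,1]\to[0,1]$ be measurable with $xh(x)\le a$, and put $\eta=\frac1a\int_0^1h(x)\,dx$. Then*
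$$\mathbb E\,\Phi(\eta\mathbf 1_A)\ge\int h\,d\nu.$$

*Proof.* Couple $A$ with the optimal run by taking $A=\{i:X_i>\ln(1/a)\}$. Put $\theta(x)=h(x)/\min\{1,a/x\}\in[0,1]$ and
$$y_{ij}(A)=\mathbf 1\{i\in A\}\;\mathbb E\Big[\int_0^1\theta\big(e^{-Z_i(\tau)}\big)p_{ij}(\tau)\,d\tau\ \Big|\ A\Big].$$
Since $P_j$ is convex and downward closed, $y_{\cdot j}(A)\in P_j$. For $i\in A$, changing variables to the age and using the independence of the $X_i$ gives
$$
\begin{aligned}
\sum_j\lambda_jy_{ij}(A)&\le\mathbb E\Big[\int_0^{X_i}\theta(e^{-z})\,dz\ \Big|\ X_i>\ln(1/a)\Big]\\
&=\int_0^\infty\theta(e^{-z})\min\{1,e^{-z}/a\}\,dz=\frac1a\int_0^1h(x)\,dx=\eta.
\end{aligned}
$$
So $y(A)$ is feasible for $\Phi(\eta\mathbf 1_A)$. Its expected objective is
$$\sum_i\int_0^1\mathbb E\Big[\mathbf 1\{i\in A\}\,\theta\big(e^{-Z_i(\tau)}\big)\rho_i(\tau)\Big]\,d\tau.$$

Fix $i$ and $\tau$, and condition on all coordinates of $X$ except $X_i$. Let $\hat z$ and $\hat\rho$ be the age and revenue rate of $i$ at time $\tau$ in the run with $X_i=\infty$. The actual run agrees with that run until $i$ is sold. Hence $\rho_i(\tau)=\hat\rho\,\mathbf 1\{X_i>\hat z\}$, and $Z_i(\tau)=\hat z$ when $X_i>\hat z$.

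With $x=e^{-\hat z}$, the conditional expectation of the bracket is
$$\hat\rho\,\theta(x)\min\{x,a\}=\hat\rho\,x\,h(x).$$
This is also the conditional expectation of $\rho_i(\tau)h(e^{-Z_i(\tau)})$. Summing over $i$ and integrating over $\tau$ proves the lemma. ∎

### 4.2. Heterogeneous Revenues

Fix a schedule $g$ of value at least $\Gamma-\varepsilon$. We may take its curve $a$ to be piecewise linear with rational data. To see this, average a near-optimal schedule over time intervals of length $1/N$, apply (S2) with $\xi=1/N$, and lower it slightly on each interval. The curve depends only on $\varepsilon$. Put $\eta(t)=-a'(t)/a(t)$, which is bounded by (S3).

**Algorithm 3.** Maintain a set $A_t$ of *active* items, initially $[n]$.

1. At time $t$, let $y$ be optimal for $\Phi(\eta(t)\mathbf 1_{A_t})$, and put $u_i=\sum_j\lambda_jy_{ij}$.
2. Serve a type-$j$ arrival with a random plan on $A_t$ whose sale probabilities are $y_{\cdot j}$.
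3. Deactivate an item when it sells. In addition, deactivate each active item $i$ at rate $\eta(t)-u_i$.

For Step 3, give each active item a Poisson clock of rate $\eta(t)$, and deactivate it with probability $1-u_i/\eta(t)$ when the clock rings. The program is solved only at rings and arrivals, so the policy is polynomial-time.

*Proof of Theorem 2(a).* Items leave one at a time, and each leaves at rate exactly $\eta(t)$ whatever the state. They therefore evolve independently, and each is active at time $t$ with probability $a(t)$. Applying Lemma 6 with $h=g(t,\cdot)$ gives
$$\mathsf{ALG}=\int_0^1\mathbb E\,\Phi\big(\eta(t)\mathbf 1_{A_t}\big)\,dt\ge\int\!\!\int_0^1g(t,x)\,dt\,\nu(dx)\ge(\Gamma-\varepsilon)\mathsf{OPT}.\qquad∎$$

### 4.3. Homogeneous Revenues

Here we mark items instead of discarding them, and continue to sell marked items at a lower rate. For $X_i\sim\mathrm{Exp}(1)$, put
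$$m(t)=\Pr[X_i\le e^t-1],\qquad\zeta(t)=\mathbb E[X_i\mid X_i\le e^t-1].$$
Since $\mathbb E[X_i\mid X_i>e^t-1]=e^t$ and $\mathbb EX_i=1$, we have
$$m'=(1-m)e^t=1-m\zeta.\tag{4}$$

**Algorithm 4.** Initially no item is marked.

1. At time $t$, let $b_i(t)=e^t$ for unmarked items and $b_i(t)=\zeta(t)$ for marked items, whether sold or not. Let $y$ be optimal for $\Phi(b(t))$, and put $u_i(t)=\sum_j\lambda_jy_{ij}$.
2. Serve a type-$j$ arrival with a random plan that sells each unsold item $i$ with probability $y_{ij}$.
3. Mark an item when it sells. In addition, mark each unmarked item $i$ at rate $e^t-u_i(t)$.

*Proof of Theorem 2(b).* Each item is marked at rate exactly $e^t$. The marks are thus independent, and each is present at time $t$ with probability $m(t)$. It follows that $b(t)$ has the law of the conditional mean of $X$ given the set $\{i:X_i\le e^t-1\}$. By Jensen's inequality and (3),
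$$\mathbb E\sum_ir_iu_i(t)=\mathbb E\,\Phi(b(t))\ge\mathbb E\,\Phi(X)\ge\mathsf{OPT}.$$

Call the sale of $i$ a *request*. For the analysis, let $i$ continue to receive dummy requests at rate $u_i(t)$ after it is sold. Then $i$ is sold exactly when it has a last request. After any request the item is marked, so later requests arrive at rate at most $\zeta$. Decomposing on the time of the last request gives
$$\Pr[i\text{ is sold}]\ge\int_0^1\mathbb E[u_i(t)]\;e^{-\int_t^1\zeta}\,dt.$$
Multiplying by $r_i$ and summing, the revenue is at least $\mathsf{OPT}\int_0^1e^{-\int_t^1\zeta}\,dt$. By (4) and $m(0)=0$, this integral equals $m(1)=1-e^{1-e}$. ∎

### 4.4. Tightness of Approximation Ratios

*Proof of Theorem 2(c).* Fix a small $\varepsilon>0$ and integers $M\ge1/\varepsilon$, $L\ge M/\varepsilon$, and $K\ge L/\varepsilon$. Put $H=L+M$. Take an instance of Lemma 2 with $\delta=\varepsilon$ and $B=H^2$.

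**Prices.** Call a schedule a *step schedule* if $g(t,x)=g_l(t)$ for $x\in((l-1)/L,\,l/L]$, for each $l\in[L]$. The vectors $(\int_0^1g_l)_{l\in[L]}$ of step schedules form a convex set. By the definition of $\Gamma$, none of them exceeds $\Gamma$ in every coordinate. A separating hyperplane gives a probability vector $r$ such that
$$\sum_lr_l\int_0^1g_l(t)\,dt\le\Gamma\qquad\text{for every step schedule.}\tag{5}$$
Round $r$ down to rationals with $\sum_lr_l\ge1-\varepsilon$. These constants depend only on $\varepsilon$.

For the homogeneous case, take $r_l=1/L$ instead. The left side of (5) is then $1-a(1)$, so by (S3) the inequality holds with $1-e^{1-e}$ in place of $\Gamma$. The rest of the proof is the same in both cases.

**The instance.** There are $T=nL$ customers, each with one stage and a uniform type $(u,l)\in U\times[L]$. We call $l$ her *class*. She may be shown any subset of a window in $\mathcal W_u$ with at most $(M+l)d/H$ items. She buys each item shown with probability $1/((M+l)d)$ and pays $r_l$. A full assortment thus makes a sale with probability $1/H$.

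**No case.** Fix any policy, and let $A_t$ be its unsold set before period $t$. Define
$$G_l(t)=H\Pr[\text{customer }t\text{ buys}\mid\text{her class is }l]\in[0,1].$$
If $S$ is the assortment she sees, then $\frac{M+l}HG_l(t)=\mathbb E[|S|\mid l]/d$. Her type is independent of $A_t$, so Lemma 2 gives
$$\frac lL\,G_l(t)\le\frac{M+l}H\,G_l(t)\le\frac{\mathbb E|A_t|}n+\varepsilon=1-\frac1{TH}\sum_{s<t}\sum_{l'}G_{l'}(s)+\varepsilon.$$

Let $g_l$ equal $G_l(t)$ during the $t$-th of $T$ equal subintervals of $[0,1]$. On that subinterval, the curve $a$ of $g$ is at least $1-\frac1{TL}\sum_{s\le t}\sum_{l'}G_{l'}(s)$. Since $1-L/H\le\varepsilon$ and $1/T\le\varepsilon$, we obtain $xg\le a+3\varepsilon$. By (S2), $g/(1+3\varepsilon)$ is a step schedule. By (5), the policy's revenue is
$$\frac1{LH}\sum_{t,l}r_lG_l(t)=\frac nH\sum_lr_l\int_0^1g_l\ \le\ (1+3\varepsilon)\,\Gamma\,\frac nH.\tag{6}$$

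**Yes case.** We pass each group through the classes, starting with the class that needs the most items. Divide the horizon into $K$ equal phases. In phase $s$, assign class $l$ to group $k=s-(L-l)$ if $k\ge1$, and show it nothing otherwise. Show a customer $(u,l)$ as many unsold items of $W_{uk}$ as she may see. Each group is visited by classes $L,L-1,\dots$ in successive phases, and each class is active in at least $K-L$ phases.

Generate her choice as follows. With probability $1/(M+l)$ she *points* at a uniform item of $W_{uk}$, and she buys it if it is shown. Pointing is independent across periods and does not depend on the inventory. An item that has never been pointed at is unsold.

While class $l'$ visits group $k$, a given item of $\Omega_k$ is pointed at with probability $\frac1L\cdot\frac1{M+l'}\cdot\frac Kn$ in each of $nL/K$ periods. So it survives that visit without being pointed at with probability at least $1-1/(M+l')$. It survives all visits through that of class $l$ with probability at least
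$$\prod_{l'=l}^L\Big(1-\frac1{M+l'}\Big)=\frac{M+l-1}H.$$

Consider a customer of an active class $l$, and let $Y$ count the items in her window that have not yet been pointed at. Then $\mathbb EY\ge(M+l-1)d/H$. At most one item is pointed at per period, so the indicators in $Y$ have nonpositive covariances. Hence $\mathbb E|Y-\mathbb EY|\le\sqrt d\le d/H$.

She therefore sees at least $(M+l-2)d/H$ items in expectation, and buys with probability at least $(1-2\varepsilon)/H$. Each class sends at least $(1-\varepsilon)n$ customers in expectation during its active phases. Thus
$$\mathsf{OPT}\ge(1-\varepsilon)^2(1-2\varepsilon)\,\frac nH.$$
Comparing with (6) and letting $\varepsilon\to0$ completes the proof. ∎

## 5. Conclusions

We determined the approximation threshold of multi-stage assortment optimization under general arrivals, and under stationary arrivals when the single-customer problem is tractable.

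Several cases remain open. With stationary arrivals, no repeated offerings, and only Oracle A, Theorem 1 and Remark 1 place the threshold between $1/2$ and $1-1/e$, and we have not closed this gap. We have also not determined the threshold for homogeneous revenues under non-stationary arrivals. Finally, our hardness results use general substitutable choice models, so particular models such as the multinomial logit may admit better ratios.

## Appendix A. Deferred Proof from Section 3

*Proof of Lemma 2.* We use Label Cover in the following form (Arora et al. 1998; Raz 1998; Feige 1998). The input is a simple biregular bipartite graph on $U\cup V$, label sets $\Sigma_U$ and $\Sigma_V$, and a map $h_{uv}:\Sigma_U\to\Sigma_V$ for each edge. A labeling satisfies the edge $uv$ if $h_{uv}$ sends the label of $u$ to that of $v$. For every $s>0$, it is NP-hard to distinguish whether all edges can be satisfied or at most a fraction $s$ can. The degrees and label sets depend only on $s$. We take $s=\delta^3/(2K)$.

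The items are the triples $(v,\omega,z)\in V\times[K]^{\Sigma_V}\times[B]$. For each $\alpha\in\Sigma_U$ and $k\in[K]$, the list $\mathcal W_u$ contains the window
$$W(u,\alpha,k)=\{(v,\omega,z):\ v\text{ is adjacent to }u,\ \ \omega_{h_{uv}(\alpha)}=k\}.$$
All windows have size $d=\deg(u)K^{|\Sigma_V|-1}B$.

Suppose a labeling $\phi$ satisfies every edge. Take $\Omega_k=\{(v,\omega,z):\omega_{\phi(v)}=k\}$ and $W_{uk}=W(u,\phi(u),k)$. Then $W_{uk}\subseteq\Omega_k$, and each item of $\Omega_k$ lies in exactly $\deg(v)$ of these windows. This gives the Yes case.

Now suppose at most a fraction $s$ of the edges can be satisfied, and fix $A$. Let $f_v(\omega,z)$ indicate whether $(v,\omega,z)\in A$, with $(\omega,z)$ uniform. Call $b\in\Sigma_V$ *heavy* for $v$ if $\mathbb E[f_v\mid\omega_b=k]>\mathbb Ef_v+\delta/2$ for some $k$.

The coordinates of $\omega$ are independent, so Bessel's inequality gives
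$$\sum_b\operatorname{Var}\big(\mathbb E[f_v\mid\omega_b]\big)\le\operatorname{Var}f_v\le1/4.$$
A heavy label contributes at least $\delta^2/(4K)$. Hence each $v$ has at most $K/\delta^2$ heavy labels.

For each $u$, choose $(\alpha_u,k_u)$ maximizing $|W(u,\alpha_u,k_u)\cap A|$. Let $\xi$ be the fraction of edges $uv$ on which $h_{uv}(\alpha_u)$ is heavy for $v$. Label $u$ with $\alpha_u$, and label $v$ with a random heavy label if it has one. In expectation this satisfies at least a fraction $\xi\delta^2/K$ of the edges, so $\xi\le\delta/2$. Averaging over a uniform edge and using biregularity,
$$\mathbb E_u\max_{W\in\mathcal W_u}\frac{|W\cap A|}d=\mathbb E_{uv}\,\mathbb E\big[f_v\mid\omega_{h_{uv}(\alpha_u)}=k_u\big]\le\frac{|A|}n+\frac\delta2+\xi\le\frac{|A|}n+\delta.\qquad∎$$

## Appendix B. Deferred Proofs from Section 4

*Proof of Lemma 3.* For $\gamma\in\{0.700,0.701\}$, define
$$\bar a(t)=\exp\big(1-(1-\ln(1-\gamma))e^{t-1}\big),\qquad a_0=\bar a(1-\gamma)<1.$$
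This curve solves $-\bar a'=\bar a(1-\ln\bar a)$ with $\bar a(1)=1-\gamma$. Put
$$D(x)=\int_{1-\gamma}^1\Big(1-\frac{\bar a(t)}x\Big)^+dt,\qquad R(s)=\int_0^1(D(x)-s)^+dx,\qquad Q=\frac12\int_0^1D(x)^2dx.$$
Then $D$ is nondecreasing and $\int_0^\infty R=Q$. The differential equation gives $\int_0^1(\gamma-D)=a_0-(1-\gamma)$, so $R(0)=1-a_0$.

*A schedule of value $\gamma$ exists if $D(1)+Q/a_0\le1-\gamma$.* For $t\ge1-\gamma$, take $g(t,x)=\min\{1,\bar a(t)/x\}$. This contributes $\gamma-D(x)$ to $\int g(t,x)\,dt$. For $s\in(0,D(1)]$, set
$$t(s)=1-\gamma-\int_0^s\frac{dv}{1-R(v)},\qquad g(t(s),x)=(1-R(s))\,\mathbf 1\{D(x)>s\},$$
and let $g=0$ at earlier times. These times are nonnegative, because $1/(1-R)\le1+R/a_0$.

The contribution to $x$ before time $t(s)$ is $(D(x)-s)^+$. Hence $a(t(s))=1-R(s)$, and $a=\bar a$ from time $1-\gamma$ onward. So (2) holds, and every $x$ receives exactly $\gamma$.

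*A schedule of value at least $\gamma$ requires $D(1)+Q\le1-\gamma$.* By (S1), assume every $x$ receives exactly $\gamma$. Then $a(1)=1-\gamma$, and (S3) gives $a\le\bar a$. For $0\le s\le1-\gamma$, each $x$ receives at most $s+\gamma-D(x)$ after time $1-\gamma-s$. It must therefore receive at least $(D(x)-s)^+$ before that time. This gives $D(1)\le1-\gamma$ and $a(1-\gamma-s)\le1-R(s)$. Consequently,
$$\gamma=\int_0^1g(t,1)\,dt\le\int_0^1a\le(1-\gamma-Q)+(\gamma-D(1)).$$

It remains to evaluate these integrals. For $\gamma=0.700$, we have $a_0>0.909$, $D(1)<0.29041$, and $Q<0.0087$. Thus $D(1)+Q/a_0<0.3$. For $\gamma=0.701$, we have $D(1)>0.291$ and $Q>0.0085$. Thus $D(1)+Q>0.299$. ∎

*Proof of Lemma 4.* Fix a plan $\sigma$, a set $A$, and weights $w$. Let $\tilde w_i=\max\{w_i,0\}\mathbf 1\{i\in A\}$. We prune $\sigma$ to a plan on $A$ whose value under $w$ is at least the value of $\sigma$ under $\tilde w$. Write $v'_k$ and $v_k$ for the respective values in (1).

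Work backward, assuming $v'_{k+1}\ge v_{k+1}\ge0$. Put $z=c_kv'_{k+1}$, and keep $S'=\{i\in S_k\cap A:w_i>z\}$. Every deleted item has $\tilde w_i\le z$, so substitutability gives
$$v'_k=z+\sum_{i\in S'}p(i,S')(w_i-z)\ge z+\sum_{i\in S_k}p(i,S_k)(\tilde w_i-z)\ge v_k.$$

Let $P_j(A)$ be the convex hull of the vectors of plans on $A$. Suppose $0\le y\le y'\in P_j$ and $y$ is supported on $A$. For every $w$, pruning gives
$$w\cdot y\le\tilde w\cdot y'\le\max_{y''\in P_j(A)}w\cdot y''.$$
Hence $y\in P_j(A)$.

Calling Oracle B on $\tilde w$ and then pruning maximizes $w$ over $P_j(A)$. Linear optimization over a rational polytope yields polynomial-time separation and convex decomposition (Grötschel, Lovász, and Schrijver 1988). ∎

*Proof of Lemma 5.* Let $V_N$ be the optimal revenue with $N$ customers. For $N\le T$, we have $V_N\ge(N/T)V_T$. To see this, run the optimal $T$-period policy, use the real customers in its $N$ most profitable periods, and simulate the others.

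If $T$ is below a constant depending on $\varepsilon$, the dynamic program has at most $T(n+1)^T$ reachable states. We solve it exactly, optimizing over each $P_j(A)$ as in Lemma 4.

Otherwise take $\lambda_j=(1-\varepsilon)Tq_j$, and let $N$ be the number of Poisson arrivals. With probability at least $1-\varepsilon$, we have $N\ge(1-2\varepsilon)T$. Since $N$ is independent of the types, the Poisson optimum is at least $(1-3\varepsilon)V_T$.

Conversely, we run a Poisson policy by simulating the arrival times and using the real customers for the first $T$ arrivals. Each further arrival would have earned at most $V_1\le V_T$ in expectation. The loss is therefore at most $\mathbb E(N-T)^+\,V_T$, which is below $\varepsilon V_T$ for large $T$. Rescaling $\varepsilon$ finishes the proof. ∎
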